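\documentclass[12pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{remark}
\newtheorem{example}[prop]{Example}
\newtheorem*{remark}{Remark}

\title{Plumbing Trees of Low Weight That Bound Rational Homology 4-Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a negative definite plumbing tree whose weights average less than $3$ in absolute value and which has no null branch, a generalisation of a pair of complementary legs. We prove that it bounds a rational homology $4$-ball if and only if it passes Donaldson's lattice embedding test. Nothing is assumed about the shape of the tree, and neither hypothesis can be dropped.

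The construction includes the three families found by Lokteva and shows that all three give $\chi$-slice links. We also show that her GOCL and IGOCL moves are not rational homology cobordisms in general, and we find new torus knots with a positive surgery that bounds a rational homology ball.
\end{abstract}

\section{Introduction}

Casson asked which rational homology $3$-spheres bound smooth rational homology $4$-balls \cite[Problem 4.5]{kirby}. We study this question for the boundary $Y_\Gamma$ of a plumbing of spheres along a negative definite tree $\Gamma$ with $n$ vertices. A vertex of \emph{weight} $a$ has Euler number $-a$.

An \emph{embedding} of $\Gamma$ realises the vertices as vectors $v=(v_1,\dots,v_n)\in\Z^n$ so that $v\cdot v$ is the weight of $v$, adjacent vertices have product $\pm1$, and other pairs of vertices are orthogonal. The signs do not matter, since $\Gamma$ is a tree. The coordinate $i$ \emph{hits} $v$ if $v_i\neq0$.

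\begin{prop}[Corollary of Donaldson's theorem \cite{donaldson}]\label{prop:donaldson}
If $Y_\Gamma$ bounds a rational homology ball, then $\Gamma$ has an embedding.
\end{prop}

The converse is false, but it has been proved for special shapes when
\[ I(\Gamma)=\sum_v (v\cdot v-3) \]
is negative. Lisca \cite{lisca} treated linear graphs with $I<0$. Lecuona \cite{lecuonamontesinos} treated three-legged graphs with $I<-1$ and central weight at least $3$. Lokteva \cite{lokteva} asked what happens for general trees of low $I$. Her main theorem gives three explicit families, with $I=-1$ or $-2$ and up to four nodes, that bound rational homology balls. We prove the converse for trees of any shape with $I<0$, under a condition that turns out to be needed.

\begin{dfn}
A \emph{splitting} of an embedding is a partition of the coordinates into two nonempty sets such that, for any vertices $v\neq w$, one of the two sets contributes zero to $v\cdot w$. An embedding with no splitting is \emph{irreducible}.

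A \emph{null branch} of $\Gamma$ is a subtree, consisting of a vertex $v$ and one or more components of $\Gamma-v$, whose determinant becomes zero when the weight of $v$ is replaced by a suitable integer.
\end{dfn}

For example, two legs attached to $v$ form a null branch with $v$ when they are \emph{complementary}, that is, when the reciprocals of their continued fractions add up to $1$. A link is \emph{$\chi$-slice} if it bounds a surface in $B^4$ with Euler characteristic $1$ and no closed components \cite{donaldowens}.

\begin{thmalph}\label{thm:main}
Let $\Gamma$ be a negative definite plumbing tree with $I(\Gamma)<0$.
\begin{enumerate}
\item If $\Gamma$ has an irreducible embedding, then $Y_\Gamma$ bounds a rational homology ball. Moreover, $Y_\Gamma$ is the double branched cover of a $\chi$-slice arborescent link.
\item If $\Gamma$ has no null branch, then all its embeddings are irreducible. Hence $Y_\Gamma$ bounds a rational homology ball if and only if $\Gamma$ has an embedding.
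\end{enumerate}
\end{thmalph}

Part (1) contains \cite[Theorem A]{lokteva}, as Example \ref{ex:seeds} shows. It also gives $\chi$-sliceness for the family grown from $(2,2,3,4)$, which was left open there.

The proof does not list the embeddings. We put a few lines in one copy of $\CP^2$ for each coordinate, glue the copies together at intersection points of opposite signs, and count cycles. The construction is a smooth relative of the cutting cycles construction of homology planes by tom Dieck and Petrie \cite{tomdieck}, and of the connected sums of torus actions of Orlik and Raymond \cite{orlik}.

\subsection{GOCL and IGOCL Moves}

Lokteva's families are generated by two moves on embedded graphs, recalled in Section \ref{sec:lattices}. She left open whether these moves are rational homology cobordisms. To say when they preserve bounding, put $h_i=\sum_v|v_i|$ and define the \emph{defect} of an embedding to be
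\[ \delta=\sum_i\frac{(h_i-2)(h_i-3)}{2}+\sum_{v,i}\binom{|v_i|}{2}. \]
We will see that $\delta$ is always odd, and that $\delta=1$ in Theorem \ref{thm:main}(1). Defect $1$ means that all coordinates but one hit two or three vertices, with entries $\pm1$. The nonzero entries of the remaining, \emph{special}, coordinate have absolute values $(1)$, $(1,1,1,1)$, $(2)$ or $(2,1)$.

Call an embedding of defect $1$ \emph{exceptional} if the special coordinate hits four vertices and there are three other coordinates, each hitting three vertices, with the following property. After one entry of the special coordinate is replaced by zero, the projections of the vertices to these four coordinates are pairwise orthogonal.

\begin{thmalph}\label{thm:defect}
If $\Gamma$ has a non-exceptional embedding of defect $1$, then $Y_\Gamma$ bounds a rational homology ball. So does every negative definite tree obtained from this embedding by GOCL and IGOCL moves.
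\end{thmalph}

Theorem \ref{thm:defect} requires neither irreducibility nor $I<0$. The next theorem shows that the hypotheses of both results are needed.

\begin{thmalph}\label{thm:sharp}
For each of the following conditions there is a negative definite tree that satisfies it and does not bound a rational homology ball.
\begin{enumerate}
\item It has an embedding, no null branch, and $I=0$.
\item It has an embedding and $I=-1$.
\item It has an exceptional embedding of defect $1$.
\item It is obtained by one GOCL move, and also by one IGOCL move, from an embedding of defect $3$ of a tree that does bound a rational homology ball.
\end{enumerate}
In particular, neither move is a rational homology cobordism in general.
\end{thmalph}

We do not decide which of the remaining embedded trees bound. For those that give alternating links, see the conjecture of Greene and Owens \cite{greeneowens}.

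\subsection{Rational Surgeries on Torus Knots}

The positive integral surgeries on positive torus knots that bound rational homology balls were classified in \cite{agll}. Sixteen families of torus knots with a positive rational surgery that bounds are listed in \cite[Theorem B]{lokteva}, and no others were known there. Theorem \ref{thm:main} gives more.

\begin{thmalph}\label{thm:torus}
Let $k\geq4$. Define $D_{s+1}=(k-2)D_s-D_{s-1}$, where $(D_0,D_1)$ is $(1,k)$ or $(2,2k-3)$. If $(p,q)=(D_s,D_{s+1})$ with $s\geq1$, then $S^3_{(p+q)^2/k}(T(p,q))$ bounds a rational homology ball. This includes $T(p,p+3)$ for every $p\geq4$ prime to $3$. Infinitely many of these knots lie outside the list in \cite[Theorem B]{lokteva}.
\end{thmalph}

We do not claim that the enlarged list is complete.

\subsection{Outline}

Section \ref{sec:lattices} contains the combinatorics of embeddings. In Section \ref{sec:balls} we construct the rational homology balls and prove Theorems \ref{thm:main} and \ref{thm:defect}. Sections \ref{sec:sharp} and \ref{sec:torus} prove Theorems \ref{thm:sharp} and \ref{thm:torus}.

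\section{Lattice Embeddings and Matchings}\label{sec:lattices}

\subsection{The moves}

We use the same letter for a coordinate and its basis vector. In both moves of \cite{lokteva}, $e$ is a coordinate whose nonzero entries are $\pm1$, and $f$ is a new coordinate.
\begin{itemize}
\item \textbf{GOCL.} Suppose $e$ hits exactly two vertices $A$ and $B$. Attach a new leaf $e+f$ to $A$, and replace $B$ by $B-B_ef$.
\item \textbf{IGOCL.} Suppose $e$ hits exactly three vertices $A,B,C$, where $B$ and $C$ are adjacent and $B_eC_e=B\cdot C$. Insert a new vertex $e-f$ between $B$ and $C$. Replace $A$ by $A+A_ef$ and $C$ by $C+C_e(f-e)$.
\end{itemize}

We will often use the following observation. If two orthogonal vertices share exactly two coordinates, then these coordinates lie on the same side of any splitting.

\begin{lemma}\label{lem:moves}
Both moves preserve $I$, the defect, irreducibility, and the property of being a non-exceptional embedding of defect $1$.
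\end{lemma}

\begin{proof}
Each move adds a vertex of weight $2$ and raises one weight by $1$, so $I$ is unchanged. Afterwards $e$ and $f$ hit two or three vertices each, so $\delta$ is unchanged.

The new vertex shares exactly $e$ and $f$ with a vertex orthogonal to it. So a splitting of the new embedding has $e$ and $f$ on the same side, and forgetting $f$ gives a splitting of the old one. Indeed, the contributions of the two sides to products of old vertices are unchanged, except for $B\cdot C$ in an IGOCL move. There both sides contribute zero after the move, so only the side containing $e$ contributes before it.

Suppose the new embedding is exceptional. Neither $e$ nor $f$ is special. If exactly one of them is among the four coordinates in the definition, the projection of the new vertex is not orthogonal to those of the other vertices hit by that coordinate. If both are, the move is an IGOCL move, and the projections of $B$ and of the new vertex are not orthogonal. So neither is, and the old embedding is exceptional.
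\end{proof}

\begin{example}\label{ex:seeds}
The families of \cite[Theorem A]{lokteva} are obtained by the moves from the following embedded linear graphs:
\[
\begin{array}{ll}
(3,2,2,3): & h+a+c,\quad h+b,\quad h-a,\quad h-b-c;\\
(2,2,3,4): & h+t,\quad h+a,\quad h-t+b,\quad h-t-a-b;\\
(3,2,3,3,3): & h+t+u,\quad h+a,\quad h-t+b,\quad h-u-a,\quad t-u+b.
\end{array}
\]
They have $I=-2,-1,-1$. By the observation, all coordinates lie on the same side of any splitting as $h$, except possibly $b$ in the second graph. That coordinate cannot be split off either, as it contributes $-1$ to a product equal to $1$. So these embeddings are irreducible, and Theorem \ref{thm:main}(1) applies to the three families.
\end{example}

\begin{lemma}\label{lem:null}
If an embedding of $\Gamma$ has a splitting, then $\Gamma$ has a null branch.
\end{lemma}

\begin{proof}
Replace each vertex by its nonzero projections to the two sides, and call it \emph{split} if there are two. Some vertex is split, because $\Gamma$ is connected and every coordinate hits a vertex. The Gram matrix of the new vectors is that of a weighted forest with $n-1$ edges, obtained by cutting $\Gamma$ at the split vertices.

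This matrix is positive semidefinite of rank at most $n$. By the Perron--Frobenius theorem, a semidefinite tree has nullity at most $1$. So each component has rank equal to its number of edges if it is singular, and one more otherwise. Hence at most one component is nonsingular.

Join two components when they come together at a split vertex. This gives a tree with at least two leaves, so one of its leaves is a singular component. That component contains only one split vertex $v$, and it has an edge because all its vectors are nonzero. Its other vertices have the same weights and neighbours as in $\Gamma$. It is therefore a null branch at $v$.
\end{proof}

\subsection{Matchings}

Fix an embedding. For every coordinate $i$ and every pair of distinct vertices $v,w$, introduce $|v_iw_i|$ \emph{crossings} at $i$, with \emph{label} $\{v,w\}$ and with the sign of $v_iw_i$. The signs of all crossings labelled $\{v,w\}$ add up to $v\cdot w$. We can therefore choose a \emph{matching}: a pairing of crossings with equal labels and opposite signs that leaves one \emph{free} crossing for each edge of $\Gamma$, and no others.

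Let $G$ be the multigraph whose vertices are the coordinates and whose edges are the matched pairs. It has no loops. Let $G_v\subset G$ consist of the coordinates that hit $v$ and the edges whose label contains $v$. Each edge of $G$ lies in exactly two of the $G_v$.

Add to each $G_v$ the least number of new edges, called \emph{ties}, that makes it connected. Call the result $G_v^+$, and let $G^+$ be $G$ together with all the ties. Then $G^+$ is connected, since adjacent vertices of $\Gamma$ share a coordinate. Write
\[ \gamma=b_1(G),\qquad z=\sum_v b_1(G_v),\qquad t=\text{the number of ties}. \]

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item If $G$ is connected, then $I(\Gamma)=E+(2\gamma-z)+t-2$, where $E=\sum_{v_i\neq0}(v_i^2-1)$.
\item The defect is odd. If all entries satisfy $|v_i|\leq2$, then $\delta=1+2\,(z-b_1(G^+))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be the number of edges of $G$ and $N$ the number of nonzero entries. Counting vertices, edges and components gives
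\[ z=2g-N+n+t,\qquad b_1(G^+)=g+t-n+1. \]
If $G$ is connected, then $\gamma=g-n+1$. Part (1) now follows from $I=N+E-3n$.

Put $Q=\sum\binom{|v_i|}{2}$. The number of crossings is $2g+n-1=\sum_i\binom{h_i}{2}-Q$. Since $\binom h2=\frac12(h-2)(h-3)+2h-3$, we get
\[ \delta=1+2\Big(g+2n-1-\sum_ih_i+Q\Big). \]
If all $|v_i|\leq 2$, then $\sum_i h_i-Q=N$, and the bracket equals $z-b_1(G^+)$.
\end{proof}

When three vertices $u,v,w$ have entries $\pm1$ at a coordinate $i$, we have
\begin{equation}\label{eq:sign}
(u_iv_i)(v_iw_i)(w_iu_i)=1 .
\end{equation}
So three crossings at one coordinate that form a triangle are never all matched with crossings at one other coordinate.

\begin{lemma}\label{lem:cycles}
Suppose $G$ is connected. Then $2\gamma-z\geq0$. If all nonzero entries are $\pm1$, then $2\gamma-z\geq\min(\gamma,2)$.
\end{lemma}

\begin{proof}
Let $H_0$ be a spanning tree of $G$. Add the other edges one at a time to obtain $H_0\subset H_1\subset\dots\subset H_\gamma=G$, and put $z_j=\sum_vb_1(H_j\cap G_v)$. Each new edge lies in two of the $G_v$, so $z_{j+1}\leq z_j+2$. Thus $2j-z_j$ is nondecreasing and starts at $0$. It remains to show that $z_1\leq1$ and $z_2\leq2$ when the nonzero entries are $\pm1$.

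In that case each label occurs at most once at each coordinate, so edges of $G$ that meet have different labels. Hence a cycle lies in at most one $G_v$, and $z_j$ is at most the number of simple cycles of $H_j$. This gives $z_1\leq1$ and $z_2\leq3$.

Suppose $z_2=3$. Then $H_2$ contains a theta graph, each of whose three cycles lies in some $G_v$. If two of them lay in the same $G_v$, so would the whole theta graph, and $z_2$ would be $2$. So they lie in $G_u,G_v,G_w$ with $u,v,w$ distinct. The three arcs of the theta graph then carry the constant labels $\{u,v\}$, $\{v,w\}$ and $\{w,u\}$, so each arc is a single edge. This contradicts \eqref{eq:sign}.
\end{proof}

\begin{prop}\label{prop:structure}
Suppose $I(\Gamma)<0$ and the embedding is irreducible. Then all nonzero entries are $\pm1$ and $\delta=1$. Every matching has $t=0$ and $z=\gamma=I(\Gamma)+2\in\{0,1\}$.
\end{prop}

\begin{proof}
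A component of $G$ contributes to $v\cdot w$ only through a free crossing. So if $G$ were disconnected, one component and its complement would be a splitting. Hence Lemma \ref{lem:count}(1) applies and gives
\[ E+(2\gamma-z)+t\leq1. \]
All three terms are nonnegative, and $E$ is either $0$ or at least $3$. So the nonzero entries are $\pm1$. By Lemma \ref{lem:cycles}, either $\gamma=z=0$ or $\gamma=z=1$.

Now $b_1(G^+)=\gamma+t$, so Lemma \ref{lem:count}(2) gives $\delta=1-2t$. As $\delta\geq0$, we have $t=0$ and $\delta=1$. Finally, Lemma \ref{lem:count}(1) gives $I=\gamma-2$.
\end{proof}

\section{Constructing the Rational Homology Balls}\label{sec:balls}

\subsection{Gluing line arrangements}

The inclusions $G_v\subset G^+$ induce a map
\[ \Phi:\bigoplus_vH_1(G_v;\Q)\longrightarrow H_1(G^+;\Q). \]

\begin{prop}\label{prop:construction}
Suppose an embedding of $\Gamma$ has all $|v_i|\leq2$ and has a matching for which $\Phi$ is an isomorphism. Then $Y_\Gamma$ bounds a rational homology ball.
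\end{prop}

\begin{proof}
\emph{Step 1: the sheets.} Take one copy of $\CP^2$ for each coordinate $i$. For each vertex $v$ hit by $i$, place in this copy a line if $|v_i|=1$ and a smooth conic if $|v_i|=2$. Put these spheres in general position and orient each according to the sign of $v_i$. We call them \emph{sheets}. The sheet of $v$ has self-intersection $v_i^2$, and the intersection points of the sheets are the crossings at $i$, with the correct signs.

\emph{Step 2: gluing.} Near a crossing choose coordinates $(x,y)\in\mathbb C^2$ in which the two oriented sheets are the complex axes. The ambient orientation agrees with that of $\mathbb C^2$ exactly when the crossing is positive. For each matched pair, remove the open unit balls around its two crossings and identify the boundary spheres by
\begin{equation}\label{eq:glue}
(x,y)\longmapsto(\bar x,\bar y),
\end{equation}
where $x$ is the coordinate on the sheet of the same vertex at both crossings. The crossings have opposite signs, so this map reverses the boundary orientations of the $3$-spheres. It also reverses both circles in which they meet the sheets. For each tie of $G_v^+$, take the connected sum of pairs at generic points of the two sheets of $v$ that it joins.

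The result is a closed connected oriented $4$-manifold $X'$ with
\[ H_1(X')\cong H_1(G^+),\qquad \chi(X')=n+2-2b_1(G^+). \]
The sheets of $v$ are joined along $G_v^+$ into a connected oriented surface $F_v$ of genus $b_1(G_v)$. The gluing maps respect the standard normal framings of the boundary circles, so normal Euler numbers add and $F_v\cdot F_v=v\cdot v$. The surfaces meet only at the free crossings, once for each edge of $\Gamma$.

\emph{Step 3: surgery.} Choose a spanning tree of $G_v^+$. The necks of $F_v$ belonging to the other edges form a cut system. Choose a dual system of disjoint simple closed curves on $F_v$ that avoid the free crossings. These curves represent a basis of $H_1(G_v^+)=H_1(G_v)$. As $\Phi$ is an isomorphism, the curves for all $v$ together form a basis of $H_1(X';\Q)$.

Each curve has a neighbourhood $S^1\times D^1\times D^2$ that meets $F_v$ in $S^1\times D^1\times\{0\}$ and misses the other surfaces. Replace it by $D^2\times\partial(D^1\times D^2)$, and cap off $F_v$ with $D^2\times\partial D^1\times\{0\}$. The normal framing extends over the caps, so the self-intersection does not change. We obtain a closed $4$-manifold $X$ with $b_1(X)=0$ and $\chi(X)=n+2$, hence $b_2(X)=n$. Each $F_v$ has become a sphere.

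\emph{Step 4: the complement.} A regular neighbourhood $P$ of the spheres is the plumbing along $\Gamma$ with its orientation reversed. Its boundary is a rational homology sphere and $b_2(P)=n$. By the Mayer--Vietoris sequence, the connected manifold $W=X\setminus\operatorname{int}P$ has $b_1(W)=b_2(W)=0$. By duality $b_3(W)=0$. So $W$ is a rational homology ball with boundary $Y_\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We recall the links in question \cite[Section 3.2]{lokteva}. Let $D$ be a Kirby diagram of the plumbing in strongly invertible position. The inversion extends to an involution of the plumbing with quotient $B^4$ \cite{montesinos}. The branch set in $\partial B^4$ is an arborescent link $K_D$, whose double branched cover is $Y_\Gamma$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose the embedding is irreducible. By Proposition \ref{prop:structure}, $G^+=G$ is either a tree or has a single cycle, which lies in exactly one $G_v$. In both cases $\Phi$ is an isomorphism, so $Y_\Gamma$ bounds by Proposition \ref{prop:construction}. Part (2) now follows from Lemma \ref{lem:null} and Proposition \ref{prop:donaldson}. It remains to show that $K_D$ is $\chi$-slice for some $D$.

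We carry out the construction equivariantly. All sheets are lines, and we take them to be real. Choose the charts at the crossings so that complex conjugation is standard in them. In place of \eqref{eq:glue} we may use $(x,y)\mapsto(\epsilon\bar x,\epsilon'\bar y)$ for any signs $\epsilon,\epsilon'$. These maps commute with conjugation, which therefore induces an involution of $X'$. The quotient of $\CP^2$ by conjugation is $S^4$ \cite{kuiper,massey}. So the quotient of $X'$ is $S^4$ if $\gamma=0$, and $S^1\times S^3$ if $\gamma=1$.

Suppose $\gamma=1$, with the cycle in $G_v$, and let $x$ be the coordinate on the sheets of $v$. Since $\delta=1$, each line has at most three crossings. On each sheet of $v$ along the cycle, choose a real arc that joins the two crossings belonging to the cycle and contains no other crossing. Choose the signs $\epsilon$ so that these arcs join up to a circle $\ell\subset F_v$. This circle is fixed pointwise and generates $\pi_1(X')\cong\Z$.

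Along $\ell$, the normal bundle of $F_v$ splits into the $\pm1$ eigenbundles of the involution. Changing $\epsilon'$ at one edge of the cycle changes the orientability of the $+1$ eigenbundle, so we may assume that this bundle is trivial. As $F_v$ and $X'$ are oriented, the $-1$ eigenbundle and the normal bundle of $\ell$ in $F_v$ are then trivial too. So $\ell$ has a neighbourhood as in Step 3 on which the involution is the identity of $S^1$ times a half-turn of $D^1\times D^2$. The involution extends over the surgery. In the quotient we have performed surgery on a generator of $\pi_1(S^1\times S^3)$, which gives $S^4$.

In both cases $X$ is a simply connected double branched cover of $S^4$. The branch surface is connected, since $c$ components would give a connected unbranched cover of $X$ of degree $2^{c-1}$.

The involution acts on each of the $n$ spheres as a reflection, whose fixed circle contains the free crossings. In each fixed circle choose an arc containing these crossings. The arcs form a tree, and an invariant neighbourhood of this tree is a $4$-ball with the standard involution. The rest of each sphere is the core of an invariant $2$-handle. So an invariant neighbourhood $P$ of the spheres is described by the mirror image of a diagram $D$ as above, and its quotient is a smooth $4$-ball in $S^4$.

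The complement of this ball is again a $4$-ball, and $W$ is its double cover branched along a surface $F$ bounded by $K_D$. The surface $F$ has no closed components, because the whole branch surface is connected. Finally $\chi(F)=2-\chi(W)=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:defect}}

\begin{proof}[Proof of Theorem \ref{thm:defect}]
By Lemma \ref{lem:moves}, it suffices to prove the first assertion. Choose any matching. By Lemma \ref{lem:count}(2), the source and target of $\Phi$ have the same dimension. We assume that $\Phi$ is not injective and show that the embedding is exceptional. Proposition \ref{prop:construction} then finishes the proof.

Take cycles $c_v$ in $G_v$, not all zero, with $\sum_v c_v=0$. An edge labelled $\{v,w\}$ has opposite coefficients in $c_v$ and $c_w$. If these are nonzero, call its two crossings \emph{active}. Because each $c_v$ is a cycle, no sheet has exactly one active crossing. So a non-special coordinate either has no active crossing, or has three lines and three active crossings.

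Let $T$ be the number of coordinates of the second kind, and let $\alpha$ be the number of active crossings at the special coordinate. Since $G$ has no loops,
\[ T\geq1,\qquad \alpha\leq3T,\qquad \alpha\equiv T \pmod 2. \]

We first bound $T$. Remove the special coordinate from $G$ and call the components \emph{patches}. Suppose a patch has $m$ coordinates, $k$ of which have only two lines. Suppose that $e$ of its crossings are free and $s$ are matched with crossings at the special coordinate. The patch has $3m-2k$ crossings and at least $m-1$ edges, so
\[ m-e\geq s+2k-2. \]
If $k=0$, every line in the patch has two crossings. The labels of these $e+s$ crossings then form a graph in which all degrees are even. As $\Gamma$ is a tree, $s=0$ forces $e=0$. If $s=1$, the free crossings form the path in $\Gamma$ between the two vertices in the label of the remaining crossing. It follows that $m-e\geq0$, except that $m-e=-1$ is possible when $k=0$ and $s=1$.

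Call a crossing at the special coordinate \emph{short} if it is free or is matched into a patch with $m-e=-1$. The labels of the short crossings are joined by edge-disjoint paths in $\Gamma$, so these labels contain no cycle. Hence there are at most three short crossings. A patch with an active crossing has all its crossings active, and so has $e=0$. In particular, short crossings are not active.

There are $n-1$ non-special coordinates and $n-1$ free crossings. So the sum of $m-e$ over all patches equals the number of free crossings at the special coordinate. The active patches contribute $T$ to this sum. Therefore $T$ is at most the number of short crossings. Thus $T\leq3$, and $T$ is at most the number of inactive crossings at the special coordinate.

If $\alpha=0$, then $T=2$, which contradicts \eqref{eq:sign}. So $\alpha>0$. If the special coordinate has a conic and a line, then both its crossings are active and $T=0$, a contradiction. So it has four lines, and $T\leq6-\alpha$. The labels of its active crossings form a graph on four vertices with no vertex of degree one. Together with $\alpha\leq3T$, this leaves two cases.

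Suppose the labels form a quadrilateral. Then $T=2$. Each of the two active non-special coordinates is matched with two adjacent sides of the quadrilateral, and their third crossings are matched with each other. These two crossings are labelled by a diagonal. By \eqref{eq:sign}, both have the same sign as the special crossing with that label. So they cannot be matched, a contradiction.

So the labels form a triangle. By \eqref{eq:sign} we have $T\neq1$, so $T=3$. Discard the fourth line at the special coordinate. All remaining crossings at the four active coordinates are matched among themselves. Hence the projections of the vertices to these coordinates are pairwise orthogonal, and the embedding is exceptional.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We write $(a;L_1,\dots,L_j)$ for the star-shaped graph with central weight $a$ and legs $L_i$, each read outwards from the node. A tree in which every weight is at least the degree is the graph of a rational singularity. Its lattice is also the Goeritz lattice of an alternating link with double branched cover $Y_\Gamma$ \cite{os}. We use two known obstructions.

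\begin{prop}[Stipsicz \cite{stipsicz}]\label{prop:wu}
Let $\Gamma$ be the graph of a rational singularity, with odd determinant. Let $\omega$ be the unique sum of distinct vertices with $\omega\cdot v\equiv v\cdot v\pmod2$ for all vertices $v$. If $Y_\Gamma$ bounds a rational homology ball, then the $\bar\mu$-invariant vanishes, that is, $\omega\cdot\omega=n$.
\end{prop}

\begin{prop}[Greene--Jabuka \cite{greenejabuka}; see {\cite[Theorem 1]{greeneowens}}]\label{prop:cube}
Suppose every weight of $\Gamma$ is at least the degree, and $Y_\Gamma$ bounds a rational homology ball. Then $\Gamma$ has an embedding, spanning a lattice $\Lambda$, such that $\{0,1\}^n$ maps onto $\Z^n/\Lambda$.
\end{prop}

The examples in (3) and (4) belong to the classes $\mathcal A$ and $\mathcal C$ of Stipsicz, Szab\'o and Wahl \cite{ssw}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(1) The linear graph $(4,2,3,2,4,2,4)$ has $I=0$ and the embedding
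\begin{gather*}
a_2+a_3+a_4-b_3,\quad a_4+b_1,\quad -a_1+a_3-a_4,\quad a_1+b_2,\\
-a_1-a_2+a_4-b_1,\quad a_2+b_3,\quad -a_1+a_2-a_3+b_2.
\end{gather*}
In a linear graph with weights at least $2$, a null branch requires the two sides of some vertex to be complementary, and hence to have equal determinants. Here the pairs of determinants are $(4,99)$, $(7,41)$, $(17,24)$, $(27,7)$ and $(91,4)$, so there is no null branch. The determinant of the graph is $529$. The vector $\omega$ is the sum of the first, third, fifth and seventh vertices, so $\omega\cdot\omega=15\neq7$. Now apply Proposition \ref{prop:wu}.

(2) Add a new basis vector $e$ to the first vertex in (1), and attach to it the two leaves $e+f$ and $e-f$. The new tree is embedded and has $I=-1$. The two leaves are complementary legs, so its boundary is rational homology cobordant to that of the graph in (1) \cite{lecuonacomplementary}.

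(3) The graph $(3;(3),(3),(4,2,4))$ has an embedding of defect $1$, with node $h-e+f$ and legs
\[ (h+a-b),\qquad (h+b-c),\qquad (f+a+b+c,\;\; e+f,\;\; h+c-a+e). \]
The coordinates $h,a,b,c$ show that it is exceptional. The determinant is $441$. The vector $\omega$ is the sum of the two leaves of weight $3$ and the two vertices of weight $4$, so $\omega\cdot\omega=14\neq6$. Apply Proposition \ref{prop:wu} again.

(4) Let $\Gamma=(3;(2),(3),(6),(2,2))$. It has an embedding with node $a_2-a_3+b_1$ and legs
\[ (a_1-a_2),\quad (b_1+b_2+b_3),\quad (a_1+a_2+2a_3),\quad (b_1-b_2,\;b_2-b_3). \]
This embedding has defect $1$ and no coordinate hitting four vertices. So $Y_\Gamma$ bounds by Theorem \ref{thm:defect}. A second embedding, of defect $3$, has node $e_1+f_2+f_3$ and legs
\[ (e_1+e_2),\quad (e_1-e_2+e_3),\quad (e_1-e_2-2e_3),\quad (f_1-f_2,\;f_2-f_3). \]
A GOCL move at $f_3$ and an IGOCL move at $f_2$ both turn it into
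\[ \Gamma'=(4;(2),(3),(6),(2,2,2)). \]

We determine the embeddings of $\Gamma'$ in $\Z^7$. The two ends of the long leg cannot have the same support, because their products with the node have different parities. So the long leg is $(f_1-f_2,f_2-f_3,f_3-f_4)$, after relabelling coordinates and changing signs. Each of the other three leaves has equal entries at $f_1,\dots,f_4$.

The leaves of weights $2$ and $3$ therefore lie in the span of the remaining coordinates, and we may take them to be $e_1+e_2$ and $e_1-e_2+e_3$. The $e$-part of the leaf of weight $6$ is a multiple of $e_1-e_2-2e_3$. It is nonzero because $4\nmid6$, so this leaf is $\pm(e_1-e_2-2e_3)$. The $e$-part of the node then has square $\frac12+\frac13+\frac16=1$, and up to symmetry it is $e_1$. Its $f$-part has square $3$, so it is $\pm(f_2+f_3+f_4)$. Changing the signs of all the $f_j$ if necessary, the node is $e_1+f_2+f_3+f_4$.

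The surjection $\Z^7\to\Z/18$ given by
\[ f_j\mapsto1,\qquad e_1\mapsto-3,\qquad e_2\mapsto3,\qquad e_3\mapsto6 \]
vanishes on every vertex. It sends $\{0,1\}^7$ into the $17$ residues $-3,\dots,13$. By Proposition \ref{prop:cube}, $Y_{\Gamma'}$ does not bound a rational homology ball.
\end{proof}

\section{Proof of Theorem \ref{thm:torus}}\label{sec:torus}

We use the following description from \cite[Section 4.1]{lokteva}. For $N>1$, the manifold $S^3_{pq+N}(T(p,q))$ bounds a negative definite three-legged plumbing with central weight $2$. The reciprocals of the continued fractions of its legs are $p'/p$, $q'/q$ and $1-1/N$, where
\[ \frac{p'}p+\frac{q'}q=1-\frac1{pq}. \]
This equation holds whenever the first leg is obtained from the complement of the second by deleting its last entry, since consecutive convergents differ by the reciprocal of the product of their denominators. We write $a^{[j]}$ for $j$ copies of $a$.

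\begin{proof}[Proof of Theorem \ref{thm:torus}]
In the lattice with basis $h,a,b,t_1,\dots,t_k$, take the vectors
\[ x=h+t_1+\dots+t_k,\quad y=h+a,\quad \rho_0=h-t_1,\quad \rho_k=t_k-h+a, \]
and $\rho_j=t_j-t_{j+1}$ for $0<j<k$. The $\rho_j$ form a cycle, and $(y,x)$ is a leg attached to $\rho_0$. Fix $i$ with $0<i<k$, and add $b$ to both $\rho_i$ and $\rho_{i+1}$. This makes them orthogonal, so we obtain an embedded three-legged tree with node $\rho_0$ of weight $2$ and with $I=-1$. It is irreducible, by the observation of Section \ref{sec:lattices} applied to the orthogonal pairs $(x,\rho_j)$, $(y,\rho_k)$ and $(\rho_i,\rho_{i+1})$.

The coordinate $b$ hits exactly two leaves. GOCL moves starting at $b$ grow any pair of complementary sequences $(z_1,z_2,\dots)$ and $(\zeta_1,\zeta_2,\dots)$ on these leaves \cite[Section 3.1]{lokteva}. One leg is always $(2,k+1)$, and the other two become
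\[
\begin{array}{lll}
i=k-1: & (2+z_1,z_2,\dots), & (2^{[k-2]},1+\zeta_1,\zeta_2,\dots);\\[2pt]
i=2: & (2,1+z_1,z_2,\dots), & (3,2^{[k-4]},1+\zeta_1,\zeta_2,\dots).
\end{array}
\]
Take $(z_1,z_2,\dots)=((k-2)^{[s]})$. Prepending a $2$ to a sequence raises the first entry of its complement by $1$. So the first leg and the complement of the second leg are
\[
\begin{array}{lll}
i=k-1: & (k,(k-2)^{[s-1]}), & (k,(k-2)^{[s]});\\[2pt]
i=2: & (2,k-1,(k-2)^{[s-1]}), & (2,k-1,(k-2)^{[s]}).
\end{array}
\]
Their determinants are $p=D_s$ and $q=D_{s+1}$, for $(D_0,D_1)=(1,k)$ and $(2,2k-3)$ respectively. The leg $(2,k+1)$ corresponds to $N=(2k+1)/k$. Hence the tree is negative definite and describes $S^3_{pq+N}(T(p,q))$. This manifold bounds by Lemma \ref{lem:moves} and Theorem \ref{thm:main}. The quantity $D_s^2+D_{s+1}^2-(k-2)D_sD_{s+1}$ is independent of $s$ and equals $2k+1$, so $pq+N=(p+q)^2/k$.

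For $k=4$ the two sequences are $1,4,7,\dots$ and $2,5,8,\dots$, which gives the knots $T(p,p+3)$. Now let $p\equiv17\pmod{255}$ and $q=p+3$. We check that $(p,q)$ lies in none of the families of \cite[Theorem B]{lokteva}.
\begin{itemize}
\item Families 1--4 have $q\equiv\pm1,\pm2\pmod p$, and Families 5--11 have $q>3p$.
\item In Families 12--15, the order $Q$ of the lens space is a square. So one of $\pm q$ is a square modulo $p$, or one of $\pm p$ is a square modulo $q$. But $17\mid p$ and $5\mid q$, and $\pm3$ are not squares modulo $17$ or modulo $5$.
\item In Family 16, one of $pq-1$, $pq$, $pq+1$ is a square. Here all three lie strictly between $(p+1)^2$ and $(p+2)^2$.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
Lokteva also asks whether $T(8,19)$ has a positive surgery that bounds. It does, and the example already belongs to her Family 14, with $Q=64$ and $P=19$. Up to orientation, $S^3_{4096/27}(T(8,19))$ is described by $(5;(3,3),(2,3,2),(2,3,2,3))$. The first two legs are complementary. By \cite{lecuonacomplementary}, the question reduces to the linear graph $(4,2,3,2,3)$ of the lens space $L(64,19)$, which bounds by \cite{lisca}.
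\end{remark}

\end{document}
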